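\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremalpha}{Theorem}
\newtheorem{corollaryalpha}[theoremalpha]{Corollary}
\renewcommand{\thetheoremalpha}{\Alph{theoremalpha}}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\lra}{\longrightarrow}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\vol}{vol}
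\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Bs}{Bs}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Very ampleness of adjoint bundles]{Local positivity, Frobenius powers, and very ampleness of adjoint bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section*{Introduction}

Demailly \cite{D1}, \cite{D2} and Siu \cite{Siu} proved that if $A$ is an ample line bundle on a smooth complex projective variety $X$ of dimension $n$, then $2K_X+mA$ is very ample once $m$ exceeds a constant depending only on $n$. Fujita's very ampleness conjecture predicts that a single copy of $K_X$ is enough, with $m=n+2$. For surfaces this is a theorem of Reider \cite{Reider}. For $n\ge3$ no bound in terms of $n$ alone is known, and the general results all require extra positivity measured against $K_X$. In this note we reduce the amount required, in every dimension $n\ge 3$, below the limit of what Seshadri constants can give. We do not eliminate it, so the conjecture itself remains open.

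Assume from now on that $n\ge2$. A line bundle $B$ is \textit{$k$-very ample} if $H^0(X,B)\to H^0(Z,B|_Z)$ is onto for every subscheme $Z\subseteq X$ of length $k+1$. The case $k=1$ is very ampleness. We write
\[ \Lambda \ = \ K_X+(n+1)A, \]
which is nef by Mori's cone theorem, and we put
\[ m_0 \ = \ 2+\binom{3n+1}{n}, \qquad c \ = \ 2n^3(n+3)\,m_0 . \]
No attempt has been made to optimize $c$.

\begin{theoremalpha}\label{main}
Let $L$ be a line bundle such that $L-aA-b\Lambda$ is nef, where $a\ge b>0$ are real numbers with
\[ a^2\,b^{\,n-2} \ \ge \ \big(c\,(k+1)\big)^n . \]
Then $K_X+L$ is $k$-very ample.
\end{theoremalpha}

Now let $\tau$ be a positive integer such that $\tau A-K_X$ is nef. Then $(n+2)\tau A-\Lambda$ is nef as well, and the choice $a=m/2$, $b=m/(2(n+2)\tau)$ yields

\begin{corollaryalpha}\label{cor}
For every nef line bundle $P$, the bundle $K_X+mA+P$ is $k$-very ample when
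\[ m \ \ge \ 2(n+2)\,c\,(k+1)\,\tau^{(n-2)/n}. \]
\end{corollaryalpha}

The best general bound that we can extract from earlier work comes from Demailly's theorem \cite[Theorem 0.2]{D2} that $2K_X+mA$ generates $s$-jets for $m\ge 2+\binom{3n+2s-1}{n}$. It implies that the Seshadri constants of $aA+b\Lambda$ are at least $(ab^{n-1})^{1/n}$, up to a factor depending on $n$. Hence Theorem \ref{main} holds with $ab^{n-1}$ in place of $a^2b^{n-2}$, and Corollary \ref{cor} holds with exponent $(n-1)/n$, for other constants. The numerical criteria of \cite{D1} and \cite{ELN} involve the same expression $ab^{n-1}$, through their condition on curves. On a threefold, for instance, Corollary \ref{cor} lowers the bound from $\tau^{2/3}$ to $\tau^{1/3}$. On a surface $\tau$ drops out, in agreement with \cite{Reider} and \cite{BS}.

This gain cannot come from better estimates for Seshadri constants. We will see in Example \ref{example} that $\eps(A;x)$ can be as small as a constant times $\tau^{-(n-1)/n}$. So in the range of Corollary \ref{cor}, the Seshadri constant of $mA$ may be arbitrarily close to zero. The difficulty lies entirely with non-reduced subschemes. For freeness and separation of points, Angehrn and Siu \cite{AS} gave bounds depending only on $n$. More recently Han \cite{Han} found a linear bound for freeness, and a proof of the freeness conjecture was announced in \cite{OAI}. See \cite{Dao} for a recent account of the known cases of the very ampleness conjecture.

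Here is the idea of the proof. To separate a finite scheme $Z$ by Nadel vanishing, one ordinarily looks for a multiplier ideal $\JJ\subseteq\II_Z$ with isolated zeroes along $Z$. Following \cite{D1} and \cite{ELN}, one starts with divisors that are very singular along $Z$, and removes their base components by differentiating. Each differentiation is paid for with a multiple of $\Lambda$, and curves are the most expensive components to remove. We leave the curves in place. If $Z$ is not separated, then Nadel vanishing and an argument from \cite{CFHR} produce a one-dimensional scheme $W$, lying in the zeroes of $\JJ$, with
\begin{equation}
 (K_X+L)\cdot W \ \le \ 2p_a(W)-2+\length(Z). \tag{$*$}
\end{equation}
The scheme $W$ may be non-reduced and arbitrarily singular. Nonetheless we show that it obeys a Castelnuovo-type genus bound which contradicts $(*)$. This is the main new step. It is proved by reducing modulo $p$ and applying Riemann--Roch to the Frobenius powers of the ideal of $W$.

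The relevance of genus bounds to Fujita's conjecture was brought out by Bayer, Bertram, Macr\`i and Toda \cite{BBMT}, who derived them on threefolds from a conjectural inequality for $\ch_3$. There is also a long tradition of proving inequalities between Chern characters by pulling back under Frobenius or under isogenies: see \cite{BMS}, \cite{LLPZ} and the references there.

In \S1 we deduce Theorem \ref{main} from two propositions, one on base loci and one on the genus. These are proved in \S2 and \S3. In \S4 we give an application to multiples of $A$, a class of varieties on which the bound depends only on $n$, and the example mentioned above.

We use additive notation for line bundles, and identify them with fixed divisors representing them. We write $D\preceq D'$ if $D'-D$ is nef. For a one-dimensional scheme $W$ we set $p_a(W)=1-\chi(\OO_W)$, and $D\cdot W$ denotes the degree of $D$ on the one-cycle of $W$. Our reference for multiplier ideals is \cite{PAG}.

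\section{Proof of Theorem A}

By \cite[Theorem 0.2]{D2}, the bundle $H=2K_X+m_0A$ is very ample. Put
\[ G \ = \ K_X+(n+2)H, \qquad R \ = \ G+H . \]
The bundle $\Omega^i_X\big((i+1)H\big)$ is globally generated, being a quotient of the restriction of the corresponding bundle on projective space. Taking $i=n$ and $i=n-1$, and using $T_X\cong\Omega_X^{n-1}(-K_X)$, we see that $G$ and $T_X(G)$ are ample. Setting $e=(n+3)m_0$, we have $R=(2n+7)K_X+eA$, and therefore
\begin{equation}\label{R}
 R \ \preceq \ e\,(A+\Lambda).
\end{equation}

Let $N$ be an ample $\QQ$-divisor and let $x\in X$. For each $r>0$ such that $rN$ is integral, consider the linear series
\[ V_r(N,x) \ = \ H^0\big(X,\OO_X(rN)\otimes\mm_x^{\,r}\big). \]
Let $\beta(N,x)$ be the least dimension of the base loci $\Bs V_r(N,x)$, where the zero series has base locus $X$. Since $\Bs V_{r'}(N,x)\subseteq\Bs V_r(N,x)$ when $r$ divides $r'$, the minimum is attained for all sufficiently divisible $r$.

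The first ingredient bounds $\beta$ without any hypothesis on curves.

\begin{proposition}\label{baselocus}
Let $N_0$ be an ample $\QQ$-divisor and let $\delta>0$ be rational. Assume that
\[ \delta^{\,n-d}\,\big(N_0^d\cdot Y\big) \ > \ 1 \]
for every irreducible subvariety $Y\subseteq X$ of dimension $d\ge2$, including $Y=X$. Then
\[ \beta\big(N_0+(n-2)\delta R,\,x\big) \ \le \ 1 \qquad\text{for all } x\in X. \]
\end{proposition}

The second is the genus bound.

\begin{proposition}\label{genus}
Let $D$ be an ample line bundle, and let $\Gamma\subseteq X$ be a one-dimensional complete intersection of $n-1$ divisors in $|D|$. Let $\lambda>0$ be rational, and let $W\subseteq X$ be any one-dimensional subscheme with
\[ \JJ\big(X,\II_\Gamma^{\,\lambda}\big) \ \subseteq \ \II_W. \]
Then
\[ 2p_a(W)-2 \ \le \ \big(K_X+2(n-1)\lambda D\big)\cdot W . \]
\end{proposition}

\noindent What matters here is that $K_X$ has coefficient exactly one, and that $D$ enters only through $\lambda D$. In the application $D$ is very large and $\lambda$ is very small.

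Assume these two statements for now. The curve $W$ will be supplied by the next lemma. Its proof is that of the curve embedding theorem of Catanese, Franciosi, Hulek and Reid \cite{CFHR}.

\begin{lemma}\label{curve}
Let $Z\subseteq X$ be a finite subscheme, let $\JJ\subseteq\II_Z$ be an ideal whose zeroes have dimension at most one, and let $B$ be a line bundle with $H^1(X,B\otimes\II_Z/\JJ)\ne0$. Then there is a one-dimensional subscheme $W$ with $\JJ\subseteq\II_W$ and
\[ B\cdot W \ \le \ 2p_a(W)-2+\length(Z). \]
\end{lemma}

\begin{proof}
Call a subscheme $T$ of the zero scheme of $\JJ$ \textit{special} if $H^1(T,B\otimes\II_Z\OO_T)\neq0$. Such a scheme has dimension one, and by hypothesis the zero scheme of $\JJ$ is itself special. Dividing $\OO_T$ by its largest subsheaf of finite length changes neither this cohomology group nor the degree $A\cdot T$. So we may choose a special subscheme $W$ of least degree which is Cohen--Macaulay of pure dimension one. Serre duality on $W$ gives a non-zero map
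\[ \varphi: B\otimes\II_Z\OO_W\lra\omega_W . \]

We claim that $\varphi$ is injective. Its kernel has the form $B\otimes\mathfrak k$ for an ideal $\mathfrak k\subseteq\II_Z\OO_W$ of $\OO_W$. Let $T\subseteq W$ be the subscheme defined by $\mathfrak k$. Then $\varphi$ factors through $B\otimes\II_Z\OO_T$, so $T$ is special, again by duality on $W$. If $\mathfrak k\ne0$, then $\mathfrak k$ has one-dimensional support because $W$ is Cohen--Macaulay. In that case $A\cdot T<A\cdot W$, contrary to the choice of $W$.

At each generic point of $W$, the source and target of $\varphi$ both have the same length as $\OO_W$. Hence the cokernel of $\varphi$ has finite length, and
\[ B\cdot W+\chi(\OO_W)-\length(Z) \ \le \ \chi\big(B\otimes\II_Z\OO_W\big) \ \le \ \chi(\omega_W) \ = \ -\chi(\OO_W). \qedhere \]
\end{proof}

\begin{proposition}\label{criterion}
Let $N$ be an ample $\QQ$-divisor with $\beta(N,x)\le1$ for all $x\in X$. If $L$ is a line bundle with
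\[ L \ \succeq \ 2n(n-1)(k+1)\,N+(k+2)\,A, \]
then $K_X+L$ is $k$-very ample.
\end{proposition}

\begin{proof}
Let $Z$ have length $k+1$, and say it is supported at points $x_i$ with lengths $\ell_i$. Put $s_i=\ell_i+n-1$ and $s=\sum s_i$, so that $s\le n(k+1)$. Choose $r$ such that all the loci $\Bs V_r(N,x_i)$ have dimension at most one, and put $D=rsN$. The image of the multiplication map
\[ \bigotimes_i V_r(N,x_i)^{\otimes s_i}\lra H^0(X,D) \]
is a linear series whose base locus has dimension at most one, and whose members have multiplicity at least $rs_i$ at $x_i$. So $n-1$ general members cut out a one-dimensional complete intersection $\Gamma$, with $\II_\Gamma\subseteq\mm_{x_i}^{rs_i}$ for each $i$.

Let $\JJ=\JJ\big(X,\II_\Gamma^{1/r}\big)$. Its zeroes lie on $\Gamma$. Moreover
\[ \JJ \ \subseteq \ \JJ\big(X,\mm_{x_i}^{s_i}\big) \ = \ \mm_{x_i}^{\ell_i} \]
for each $i$, so $\JJ\subseteq\II_Z$. Write $B=K_X+L$. Since $\II_\Gamma(D)$ is globally generated and $L-\frac1rD=L-sN$ is ample, Nadel vanishing \cite[\S9.4]{PAG} gives $H^1(X,B\otimes\JJ)=0$.

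Suppose that $H^0(X,B)\to H^0(Z,B|_Z)$ is not onto. Then $H^1(X,B\otimes\II_Z)\ne0$, and this group injects into $H^1(X,B\otimes\II_Z/\JJ)$. Let $W$ be the scheme provided by Lemma \ref{curve}. Applying Proposition \ref{genus} with $\lambda=1/r$, we find
\[ (K_X+L)\cdot W \ \le \ 2p_a(W)-2+(k+1) \ \le \ \big(K_X+2(n-1)sN\big)\cdot W+(k+1). \]
The canonical class cancels, and the hypothesis on $L$ gives $(k+2)(A\cdot W)\le k+1$. This is impossible, because $A\cdot W\ge1$.
\end{proof}

We can now prove Theorem \ref{main}. Put $c'=2n^2(n-1)e+2$, which is strictly less than $c=2n^3e$. Choose rational numbers $t\ge\delta$ with
\[ \frac{a}{c(k+1)}<t\le\frac{a}{c'(k+1)},\qquad \frac{b}{c(k+1)}<\delta\le\frac{b}{c'(k+1)} . \]
Then $t^2\delta^{n-2}>1$, and in particular $t>1$. If $Y$ has dimension $d\ge2$, then $A^d\cdot Y\ge1$, so
\[ \delta^{\,n-d}\big((tA)^d\cdot Y\big) \ \ge \ \delta^{\,n-d}t^d \ \ge \ \delta^{\,n-2}t^2 \ > \ 1 . \]
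By Proposition \ref{baselocus}, the divisor $N=tA+(n-2)\delta R$ has $\beta(N,x)\le1$ for all $x$. From \eqref{R} and $\delta\le t$ we get $N\preceq ne\,(tA+\delta\Lambda)$. Also $k+2\le2(k+1)t$. Therefore
\[ 2n(n-1)(k+1)N+(k+2)A \ \preceq \ c'(k+1)\,(tA+\delta\Lambda) \ \preceq \ aA+b\Lambda \ \preceq \ L, \]
and Proposition \ref{criterion} shows that $K_X+L$ is $k$-very ample. \qed

\section{Proof of Proposition \ref{baselocus}}

This section follows the method of Demailly \cite{D1}, in the algebraic language of Ein, Lazarsfeld and Nakamaye \cite{ELN}, and stops one step before the end. The first lemma is a form of Demailly's self-intersection inequality, and the second is the differentiation procedure of \cite{ELN}. We include the proofs.

For a non-zero linear series $V$, let $\mult_yV$ be the least multiplicity at $y$ of a member of $V$. Let $\mult_YV$ be its value at a general point of an irreducible subvariety $Y$.

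\begin{lemma}\label{bezout}
Let $D$ be an ample line bundle, and let $V\subseteq H^0(X,D)$ be a linear series whose base locus has dimension $d<n$. Let $\mu:X'\to X$ be the blowing up of its base ideal, and write $\mu^*D=M+F$, where $F$ is the exceptional Cartier divisor. Then for every $d$-dimensional component $Y$ of $\Bs V$,
\[ (\mult_YV)^{n-d}\,\big(D^d\cdot Y\big) \ \le \ (D^n)-(M^n). \]
\end{lemma}

\begin{proof}
Take $n-d$ general members $D_i$ of $V$, and write $\mu^*D_i=M_i+F$. The $D_i$ meet properly, and $Y$ appears in their intersection cycle with coefficient at least $(\mult_YV)^{n-d}$. The $M_i$ are general members of a free series, so no component of their intersection lies in $F$. Hence the part of $D_1\cdots D_{n-d}$ not supported on $\Bs V$ is $\mu_*(M_1\cdots M_{n-d})$. Intersecting with $D^d$ gives
\[ (D^n) \ \ge \ (\mult_YV)^{n-d}\big(D^d\cdot Y\big)+\big((\mu^*D)^d\cdot M^{n-d}\big). \]
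The last term is at least $(M^n)$, since $\mu^*D$ and $M$ are nef and $\mu^*D-M$ is effective.
\end{proof}

\begin{lemma}\label{differentiate}
There is an integer $j_0$, depending only on $X$ and $G$, with the following property. Let $j\ge j_0$, let $D$ be any line bundle, and let $V\subseteq H^0(X,\OO_X(D)\otimes\mm_x^{\,r})$ be a non-zero linear series. Then the base locus of $H^0\big(X,\OO_X(D+jR)\otimes\mm_x^{\,r}\big)$ is contained in
\[ \{x\}\ \cup\ \{\,y\in X \mid \mult_yV>j\,\}. \]
\end{lemma}

\begin{proof}
The bundle $E=\OO_X(G)\oplus T_X(G)$ is ample. Choose $j_0$ so that for $j\ge j_0$ the bundle
\[ \Sym^jE \ = \ \bigoplus_{i=0}^j\,(\Sym^iT_X)(jG) \]
is globally generated and has no $H^1$. Let $\DD^i$ be the bundle of differential operators of order at most $i$ from $\OO_X(D)$ to $\OO_X(D+jG)$, with $\DD^{-1}=0$. There are symbol sequences
\[ 0\lra\DD^{i-1}\lra\DD^i\lra(\Sym^iT_X)(jG)\lra0 . \]
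By induction on $i\le j$, they show that $\DD^i$ is globally generated and has no $H^1$.

Suppose that $y\ne x$, and that $\sigma\in V$ has multiplicity at most $j$ at $y$. Since $\DD^j$ is globally generated, there is an operator $\theta\in H^0(X,\DD^j)$ with $(\theta\sigma)(y)\ne0$. The section $\theta\sigma$ of $D+jG$ has multiplicity at least $r-j$ at $x$. Choose $h\in H^0(X,H)$ vanishing at $x$ but not at $y$. Then $h^j\cdot\theta\sigma$ is a section of $\OO_X(D+jR)\otimes\mm_x^{\,r}$ that does not vanish at $y$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{baselocus}]
Fix $x$, and put $N_i=N_0+i\delta R$. We show by induction that
\[ \beta(N_i,x) \ \le \ n-1-i\qquad\text{for } 0\le i\le n-2 . \]
Vanishing to order $r$ at $x$ imposes at most $r^n/n!+O(r^{n-1})$ conditions. So if $\rho$ is the blowing up of $x$, with exceptional divisor $E_x$, then
\begin{equation}\label{volume}
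 \vol(\rho^*N_i-E_x) \ \ge \ (N_i^n)-1 \ > \ 0 .
\end{equation}
In particular $V_r(N_0,x)\ne0$ for some $r$, which is the case $i=0$.

Assume the statement for some $i<n-2$, and write $N=N_i$ and $d=n-1-i\ge2$. For $Y$ of dimension $d$ we have $N^d\cdot Y\ge N_0^d\cdot Y$, and these numbers have bounded denominators. So there is an $\eta>0$ with
\begin{equation}\label{eta}
 \delta^{\,n-d}\big(N^d\cdot Y\big) \ > \ 1+\eta
\end{equation}
for all such $Y$. Fix $r_0$ such that $r_0N$ and $r_0\delta$ are integral and $\dim\Bs V_{r_0}(N,x)\le d$.

By Fujita's approximation theorem, the volume of a big divisor is the limit superior of the normalized moving self-intersection numbers of its multiples \cite[Theorem 11.4.11]{PAG}. Apply this to $r_0(\rho^*N-E_x)$. In view of \eqref{volume}, we obtain a multiple $r$ of $r_0$, with $j=\delta r\ge j_0$, such that the moving part $M$ of $V=V_r(N,x)$ satisfies
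\[ (M^n) \ \ge \ r^n\big((N^n)-1-\eta\big). \]
If $Y$ is a $d$-dimensional component of $\Bs V$, then Lemma \ref{bezout} gives
\[ (\mult_YV)^{n-d}\;r^d\,\big(N^d\cdot Y\big) \ \le \ r^n(1+\eta), \]
and so $\mult_YV<j$ by \eqref{eta}. The closed set $\{y\mid\mult_yV>j\}$ thus lies in $\Bs V$ and contains none of its $d$-dimensional components. Hence it has dimension at most $d-1$. Since $rN+jR=rN_{i+1}$, Lemma \ref{differentiate} shows that $\beta(N_{i+1},x)\le d-1$.
\end{proof}

\section{Proof of Proposition \ref{genus}}

Let $f_1,\dots,f_{n-1}\in H^0(X,D)$ define $\Gamma$. Take a log resolution $\mu:X'\to X$ of $\II_\Gamma$, and write
\[ \II_\Gamma\cdot\OO_{X'}=\OO_{X'}(-F),\qquad F=\sum a_iE_i,\qquad F'=\sum\lfloor\lambda a_i\rfloor E_i . \]
By the definition of multiplier ideals, the hypothesis on $W$ says that
\begin{equation}\label{inclusion}
 \mu_*\,\omega_{X'}(-F') \ \subseteq \ \II_W\otimes\omega_X .
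\end{equation}

We begin by passing to positive characteristic. All of these data are defined over a finitely generated subring of $\mathbf C$. After localizing that ring, we may assume the following:
\begin{itemize}
\item the models of $X$ and $X'$ are smooth and projective with geometrically connected fibres, and $\mu$ is birational on each fibre;
\item $D$ is relatively ample, and the $E_i$ are relative effective Cartier divisors;
\item the models of $\Gamma$ and $W$ are flat;
\item the direct image in \eqref{inclusion} commutes with base change, and \eqref{inclusion} holds on each fibre.
\end{itemize}
The numbers $\chi(\OO_W)$, $K_X\cdot W$ and $D\cdot W$ are the same on all fibres. So for the rest of this section we work on a geometric fibre over a closed point, that is, over an algebraically closed field of characteristic $p>0$.

For a power $q$ of $p$, let $\Phi_q:X\to X$ be the corresponding iterate of the absolute Frobenius morphism. Let $W_q$ be the subscheme defined by the ideal $\II_W^{[q]}$ generated by $q$-th powers of local sections of $\II_W$. Thus $\OO_{W_q}=\Phi_q^*\OO_W$. The next lemma is the easy half of the comparison between test ideals and multiplier ideals \cite{HY}.

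\begin{lemma}\label{frobenius}
If $\ell\ge\lambda q$, then $\II_\Gamma^{\,\ell}\subseteq\II_W^{[q]}$.
\end{lemma}

\begin{proof}
We work on an affine open set $U\subseteq X$ with \'etale coordinates $z_1,\dots,z_n$, and put $dz=dz_1\wedge\dots\wedge dz_n$. Every function $g$ on $U$ has a unique expansion
\[ g \ = \ \sum_{0\le\alpha_i<q}g_\alpha^{\,q}\,z^\alpha \]
with the $g_\alpha$ regular on $U$. The coefficients are recovered by the iterated Cartier operator $\mathcal C:(\Phi_q)_*\omega_X\to\omega_X$, through the formula
\[ g_\alpha\,dz \ = \ \mathcal C(\xi_\alpha),\qquad \xi_\alpha \ = \ g\cdot\prod_i z_i^{\,q-1-\alpha_i}\,dz . \]
The operator $\mathcal C$ is defined on rational $n$-forms independently of the smooth model. It preserves regular forms on $X'$, and it satisfies $\mathcal C(u^q\xi)=u\,\mathcal C(\xi)$. Hence it maps $\omega_{X'}(-qF')$ to $\omega_{X'}(-F')$.

Now let $g\in\II_\Gamma^{\,\ell}(U)$. Then $\mu^*\xi_\alpha$ is a section of $\omega_{X'}(-\ell F)\subseteq\omega_{X'}(-qF')$ over $\mu^{-1}(U)$. So $g_\alpha\,dz$ is a section of $\mu_*\omega_{X'}(-F')$, and $g_\alpha\in\II_W$ by \eqref{inclusion}. Therefore $g\in\II_W^{[q]}$.
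\end{proof}

By Serre vanishing, fix $u_0$ such that $H^i(X,uD)=0$ for all $i>0$ and $u\ge u_0$. Put
\[ \ell=\lceil\lambda q\rceil,\qquad u_q=(n-1)\ell+u_0 . \]

\begin{lemma}\label{euler}
For every $q$ one has $\chi\big(\OO_{W_q}(u_qD)\big)\ge0$.
\end{lemma}

\begin{proof}
Let $\Gamma_\ell$ be the complete intersection defined by $f_1^\ell,\dots,f_{n-1}^\ell$. The Koszul complex resolves $\OO_{\Gamma_\ell}(u_qD)$ by sums of the bundles $(u_q-i\ell)D$ with $0\le i\le n-1$. These have no higher cohomology, so $H^1\big(\OO_{\Gamma_\ell}(u_qD)\big)=0$. By Lemma \ref{frobenius}, the sheaf $\OO_{W_q}$ is a quotient of $\OO_{\Gamma_\ell}$. As $\Gamma_\ell$ has dimension one, it follows that $H^1\big(\OO_{W_q}(u_qD)\big)=0$.
\end{proof}

It remains to compute this Euler characteristic. For a coherent sheaf $\mathcal F$ with one-dimensional support, the Hirzebruch--Riemann--Roch formula reads
\[ \chi\big(\mathcal F(uD)\big) \ = \ \ch_n(\mathcal F)+\big(uD-\tfrac12K_X\big)\cdot\ch_{n-1}(\mathcal F). \]
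Since $\ch_{n-1}(\OO_W)$ is the one-cycle of $W$, this gives in particular
\[ \ch_n(\OO_W) \ = \ \chi(\OO_W)+\tfrac12\,K_X\cdot W . \]
The morphism $\Phi_q$ is flat, because $X$ is smooth, so it pulls a locally free resolution of $\OO_W$ back to one of $\OO_{W_q}$. It raises line bundles to the $q$-th power. By the splitting principle, it follows that $\ch_i(\OO_{W_q})=q^i\ch_i(\OO_W)$. Lemma \ref{euler} therefore says that
\[ q^n\Big(\chi(\OO_W)+\tfrac12\,K_X\cdot W\Big)+q^{n-1}\big(u_qD-\tfrac12K_X\big)\cdot W \ \ge \ 0 . \]
Divide by $q^n$ and let $q\to\infty$. Since $u_q/q\to(n-1)\lambda$, we obtain
\[ \chi(\OO_W)+\tfrac12\,K_X\cdot W+(n-1)\lambda\,D\cdot W \ \ge \ 0, \]
which is the assertion of Proposition \ref{genus}. \qed

\section{Complements}

We return to the complex numbers. Throughout this section, $\tau$ is a positive integer such that $\tau A-K_X$ is nef.

Taking $P=\tau A-K_X$ in Corollary \ref{cor} gives a statement of Matsusaka type.

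\begin{corollary}
The bundle $mA$ is $k$-very ample for
\[ m \ \ge \ \tau+2(n+2)\,c\,(k+1)\,\tau^{(n-2)/n}. \]
\end{corollary}

Because Proposition \ref{baselocus} ignores curves, the dependence on $\tau$ disappears when all subvarieties of larger dimension have high degree.

\begin{proposition}\label{uniform}
Suppose that $A^d\cdot Y\ge\tau^{\,n-d}$ for every irreducible subvariety $Y$ of dimension $d$, where $2\le d\le n-1$. Then $K_X+mA+P$ is $k$-very ample for every nef line bundle $P$ and all
\[ m \ \ge \ (n+3)\,c\,(k+1). \]
\end{proposition}

\begin{proof}
Proposition \ref{baselocus} applies with $N_0=2A$ and $\delta=1/\tau$. By \eqref{R} we have $R\preceq(n+3)e\tau A$, so the resulting divisor satisfies
\[ N \ = \ 2A+\tfrac{n-2}{\tau}R \ \preceq \ (n-1)(n+3)e\,A . \]
Since $2n(n-1)^2(n+3)e+2\le(n+3)c$, the claim follows from Proposition \ref{criterion}.
\end{proof}

Lastly we show that neither Corollary \ref{cor} nor Proposition \ref{uniform} can be explained by Seshadri constants. The construction is a variant of the examples of Miranda and Viehweg \cite[\S5.2]{PAG}, arranged so as to keep track of $\tau$.

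\begin{example}\label{example}
Fix $d\ge2$ and $x\in\PP^n$. The forms of degree $d$ with multiplicity at least $d-1$ at $x$ define a very ample series on the blowing up of $x$. So $n-1$ general such forms cut out an irreducible curve of degree $d^{n-1}$, smooth away from $x$, with multiplicity $(d-1)^{n-1}$ at $x$.

Let $X$ be the blowing up of $\PP^n$ at $(d+1)d^{n-1}$ points of this curve other than $x$. Write $C$ for the proper transform of the curve, $h$ for the hyperplane class, and $E_i$ for the exceptional divisors. Put
\[ Q \ = \ (d+1)h-\sum E_i, \]
so that $Q\cdot C=0$. The base locus of $|dh-\sum E_i|$ is contained in $C$. For small $\eta>0$ we have
\[ Q \ = \ (1-\eta)\Big(dh-\sum E_i\Big)+Q_0, \qquad\text{where } Q_0=(1+\eta d)h-\eta\sum E_i \]
is ample. Thus $Q$ is nef, and it has positive degree on every irreducible curve other than $C$. Moreover, if $D$ is a divisor with $D\cdot C>0$, then $D+uQ$ is ample for $u\gg0$. Indeed, fix $\eta'>0$ with $(D-\eta'Q_0)\cdot C\ge0$. Then $D+uQ-\eta'Q_0$ is nef as soon as $D+(u-\eta')Q_0$ is ample.

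Now take $\tau=(n-1)d^n$ and $A=E_1+uQ$ with $u\gg0$. Since
\[ E_1\cdot C=1\qquad\text{and}\qquad K_X\cdot C=\big((n-1)d-2\big)d^{n-1}<\tau, \]
both $A$ and $\tau A-K_X$ are ample. On the other hand,
\[ \eps(A;x) \ \le \ \frac{A\cdot C}{\mult_xC} \ = \ \frac1{(d-1)^{n-1}} \ \le \ 2^{n-1}n\;\tau^{-(n-1)/n}. \]

These conclusions persist if $A$ is replaced by $A+\tau^nQ$. For $Y$ of dimension $i\ge2$, the number $A^{i-1}\cdot Q\cdot Y$ is a positive integer, so $(A+\tau^nQ)^i\cdot Y\ge\tau^n$. Hence Proposition \ref{uniform} applies to polarized varieties with arbitrarily small Seshadri constants.
\end{example}

\begin{remark}
The term $b\Lambda$ in Theorem \ref{main} is used only in \S2, to remove base components of dimension at least two. To obtain a bound depending only on $n$ by this method, one would need an analogue of Proposition \ref{criterion} that tolerates such components. We do not know one, even for a base surface on a threefold.
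\end{remark}

\end{document}
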